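\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\backslash}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\m}{\mathsf m}
\newcommand{\su}{\mathsf u}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\one}{\mathbf 1}
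\newcommand{\oi}{\operatorname{i}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}
\title[Transience in rank at least four]{Transience of directional flows in rank at least four, beyond Anosov subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be a Zariski dense discrete subgroup of a semisimple real algebraic group of rank at least four. We prove that all regular directional flows are totally dissipative, for all Bowen-Margulis-Sullivan measures, if $\Ga$ is word hyperbolic and at most exponentially distorted, or acylindrically hyperbolic and at most polynomially distorted. No Anosov, transversality or mixing hypothesis is needed. For arbitrary $\Ga$, we prove that recurrence in one direction forces a polynomial amount of recurrence away from that direction.
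\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a connected semisimple real algebraic group of real rank $r$, with minimal parabolic subgroup $P=MAN$, positive Weyl chamber $\fa^+\subset\fa=\log A$ and Furstenberg boundary $\F=G/P$. We write $\mu$ for the Cartan projection, $\sigma$ for the Iwasawa cocycle and $\oi$ for the opposition involution. Let $\Ga<G$ be a Zariski dense discrete subgroup. Given $\psi\in\fa^*$, a probability measure $\nu$ on $\F$ is $(\Ga,\psi)$-conformal if
$$\nu(\ga B)=\int_B e^{-\psi(\sigma(\ga,\xi))}\,d\nu(\xi)\quad\text{for all $\ga\in\Ga$ and Borel $B\subset\F$.}$$
Such a measure, together with a $(\Ga,\psi\circ\oi)$-conformal measure $\nu'$, defines an $A$-invariant Radon measure $\m$ on $\Ga\ba G/M$, the Bowen-Margulis-Sullivan (BMS) measure. Each $\su\in\inte\fa^+$ gives a directional flow $a_t=\exp(t\su)$ and a directional conical set
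$$\La_\su=\{gP\in\F: \Ga ga_t \text{ has an accumulation point as }t\to+\infty\}.$$

\subsection*{The rank dichotomy for Borel Anosov groups}
Our starting point is the following theorem of Burger, Landesberg, Lee and Oh, in which $\psi_\Ga$ is Quint's growth indicator.

\begin{theorem}\cite[Thm. 1.4 and 1.6]{BLLO}\label{bllo}
The system $(\Ga\ba G/M,\{a_t\},\m)$ is either conservative and ergodic, or totally dissipative. The second case occurs if and only if $\nu(\La_\su)=0=\nu'(\La_{\oi(\su)})$.

If $\Ga$ is Borel Anosov and $\nu,\nu'$ are supported on its limit set, the first case occurs if and only if $r\le3$ and $\psi(\su)=\psi_\Ga(\su)$.
\end{theorem}

The first assertion holds for every $\Ga$ but does not say which case occurs. The second does, by means of the local mixing theorem of Chow and Sarkar \cite{CS}. The Borel Anosov condition is very restrictive, and one would like to know how much of the threshold $r\le 3$ survives without it.

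Sambarino \cite{Sa} and Kim-Oh-Wang \cite{KOW} treated groups that are Anosov for a set $\theta$ of simple roots. They work with forms $\psi\in\fa_\theta^*$ and a flow space built from the partial flag manifold, and their threshold is $\#\theta\le3$. Local mixing has recently been proved for cusped positive representations \cite{KOP}. For non-Borel Anosov groups, Kim and Zimmer \cite{KZ} constructed BMS measures on $\Ga\ba G/M$ itself and proved ergodicity of the full group $A$. For general $\Ga$, Fr\k{a}czyk and Lee \cite{FL} showed that if $G$ is simple of higher rank and $\m$ is \emph{finite}, then $\Ga$ is a lattice. None of these results decides whether, for instance, a projective Anosov subgroup of $\mathrm{SL}_5(\mathbb R)$ can have a recurrent direction in $\Ga\ba G/M$.

\subsection*{The case of groups of hyperbolic type}
We replace the Anosov condition by a condition on the abstract group and a weak bound on its distortion.

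\begin{Def}\label{type}
The subgroup $\Ga<G$ is \emph{of hyperbolic type} if, for some $C,\kappa\ge1$, one of the following holds.
\begin{itemize}
\item[(a)] $\Ga$ is word hyperbolic, and word length satisfies
$$|\ga|\le\exp\big(C(1+\|\mu(\ga)\|)^\kappa\big)\quad\text{for all }\ga\in\Ga.$$
\item[(b)] $\Ga$ acts acylindrically, with unbounded orbits, on a geodesic Gromov hyperbolic space $Y$, and for a base point $y_0\in Y$,
$$d_Y(y_0,\ga y_0)\le C(1+\|\mu(\ga)\|)^\kappa\quad\text{for all }\ga\in\Ga.$$
\end{itemize}
\end{Def}

Condition (b) holds for every finitely generated acylindrically hyperbolic subgroup with at most polynomial distortion. It holds for Anosov subgroups with respect to any parabolic subgroup \cite{GW}, and for their Zariski dense subgroups, finitely generated or not. It also holds for relatively Anosov subgroups, with $Y$ the relative Cayley graph (\cite[Prop. 5.2]{Os}, \cite{ZZ}). Neither condition asks for a boundary map, for transversality of limit points, or for growth of any one simple root along $\mu(\Ga)$.

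\begin{theorem}[Transience in rank at least four]\label{main}
Let $r\ge4$ and let $\Ga<G$ be a Zariski dense discrete subgroup of hyperbolic type. For every BMS measure $\m$ and every $\su\in\inte\fa^+$, the system $(\Ga\ba G/M,\{\exp(t\su)\},\m)$ is totally dissipative.
\end{theorem}

\begin{cor}\label{br}
Under the same hypotheses, $\nu(\La_\su)=0$ for every $\psi\in\fa^*$, every $(\Ga,\psi)$-conformal measure $\nu$ on $\F$ and every $\su\in\inte\fa^+$. Consequently every Burger-Roblin measure vanishes on every directional recurrent set $\{\Ga g: gP\in\La_\su\}$.
\end{cor}

\subsection*{The case of arbitrary Zariski dense groups}
The method also gives an obstruction to recurrence with no hypothesis on $\Ga$.

\begin{theorem}\label{univ}
Let $r\ge4$, let $\Ga<G$ be any Zariski dense discrete subgroup, and suppose that $\{\exp(t\su)\}$ is conservative for a BMS measure $\m$ and some $\su\in\inte\fa^+$. Then there is a compact set $\bar Q\subset\Ga\ba G/M$ such that
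$$\int_{\fa-(\cC\cup-\cC)}\frac{\m(\bar Q\cap\bar Q\exp v)}{(1+\|v\|)^{r-3}}\,dv=\infty$$
for every closed cone $\cC\subset\inte\fa^+\cup\{0\}$ containing $\su$ in its interior.
\end{theorem}

\begin{cor}\label{proper}
If a Zariski dense discrete subgroup $\Ga$ acts properly on $G/H$, where $H$ is a closed subgroup containing a four-dimensional connected subgroup of $A$, then all its regular directional flows are totally dissipative for all BMS measures.
\end{cor}

\begin{Rmk}
The bound $r\ge4$ in Theorem \ref{main} is sharp by Theorem \ref{bllo}. Some hypothesis on $\Ga$ is necessary, because lattices and products of rank one convex cocompact groups carry finite BMS measures in every rank. We do not settle whether, for $G$ simple of rank at least four, lattices are the only groups with a recurrent direction. Nor do we know whether the distortion bounds in Definition \ref{type} can be dropped.
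\end{Rmk}

\subsection*{On the proofs}
We study the spectral measure of a bump function $\Phi$ under $A$. As in the theorem of Chung and Fuchs \cite{CF}, transience should come from the local integrability of $\|\theta\|^{-2}$ in dimension $r-1\ge3$. We show that, up to second order terms, each derivative of $\Phi$ along $A$ is a sum of functions with mean zero on stable or on unstable leaves. These play the role of Gordin's martingale differences \cite{Gor}: their correlations decay exponentially inside $\pm\fa^+$. This yields Theorem \ref{univ}.

Returns outside $\pm\fa^+$ are the new difficulty, and for Borel Anosov groups they do not occur. To suppress them at scale $w$, we condition the past and the future on random words of length about $\log w$. This costs a small power of $w$ in mass and gains a large power of $w$. We reveal the letters one at a time, as in Gou\"ezel's pivoting technique \cite{Gou}. We pass from $\F$ to $Y$ by amenability, as in \cite{BF}, using the horofunction compactification of \cite{MT}.

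\subsection*{Organization}
Section \ref{s:pre} fixes notation and recalls facts on shadows and hyperbolic spaces. Section \ref{s:spec} contains the spectral estimates, and Section \ref{s:univ} deduces Theorem \ref{univ}. In Section \ref{s:alph} we extract an alphabet from a recurrent flow. In Section \ref{s:main} we use it to prove Theorem \ref{main}.

\section{Preliminaries}\label{s:pre}
We keep the conventions of \cite{BLLO}. Thus $K$ is a maximal compact subgroup, $X=G/K$ has base point $o$ and metric $d_X$, and $N^+$ is opposite to $N$. For $g\in G$ we put $g^+=gP$ and $g^-=gw_0P$, where $w_0$ is the longest Weyl element. The set of transverse pairs is $\F^{(2)}$. The limit set $\La$ is the unique $\Ga$-minimal subset of $\F$, and it is Zariski dense \cite{Be}. In particular it lies in the support of every conformal measure.

Fix a unit vector $\su\in\inte\fa^+$. Set $E=\su^\perp$, $d=\dim E=r-1$ and
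$$\cD(T,w)=\{t\su+y:|t|\le T,\ y\in E,\ \|y\|\le w\}.$$
Let $\dep(v)$ be the smallest value of a simple root on $v\in\fa$. This function is homogeneous and superadditive.

\subsection*{Hopf coordinates}
We identify $G/M$ with $\F^{(2)}\times\fa$ by $gM\mapsto(g^+,g^-,\sigma(g,e^+))$. Then
$$\ga(\xi,\eta,b)\exp v=(\ga\xi,\ga\eta,b+\sigma(\ga,\xi)+v).$$
The Gromov product $\cG:\F^{(2)}\to\fa$ is smooth and satisfies
\begin{equation}\label{gromov}
\cG(\ga\xi,\ga\eta)=\cG(\xi,\eta)+\sigma(\ga,\xi)+\oi\sigma(\ga,\eta).
\end{equation}
The measure $\m$ is induced by $d\tilde\m=e^{\psi(\cG(\xi,\eta))}d\nu(\xi)\,d\nu'(\eta)\,db$. The stable leaves $xN$ are the fibers of $(\xi,b)$. The unstable leaves $xN^+$ are the fibers of $(\eta,b-\cG(\xi,\eta))$.

\subsection*{Shadows}
The shadow $O_R(p,q)$ consists of those $\xi\in\F$ for which the Weyl cone from $p$ toward $\xi$ meets the $R$-ball about $q$. Let $\Ga_{\su,R}$ be the set of $\ga\in \Ga$ with $\mu(\ga)$ within $R$ of $\mathbb R_+\su$. Let $\La_{\su,R}$ be the set of points lying in $O_R(o,\ga o)$ for infinitely many $\ga\in\Ga_{\su,R}$. These sets increase to $\La_\su$.

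\begin{lemma}\label{shadow}
For all large $R$ the following hold.
\begin{enumerate}
\item If $g\in G$ and $\xi\in O_R(go,o)$, then $\sigma(g^{-1},\xi)=\mu(g^{-1})+O(R)$.
\item $\nu(O_R(o,\ga o))\asymp e^{-\psi(\mu(\ga))}$ for $\ga\in\Ga$.
\item There is $R'$ such that if $\ga,\ga'\in\Ga_{\su,R}$, $\|\mu(\ga')\|\le\|\mu(\ga)\|$, and $O_R(o,\ga o)$ meets $O_R(o,\ga'o)$, then $O_R(o,\ga o)\subset O_{R'}(o,\ga'o)$.
\item Let $f\in L^1(\nu)$. For $\nu$-a.e. $\xi\in\La_{\su,R}$, the $\nu$-averages of $f$ over the shadows $O_R(o,\ga o)\ni\xi$ tend to $f(\xi)$ as $\ga\to\infty$ in $\Ga_{\su,R}$.
\end{enumerate}
\end{lemma}
These are Lemma 3.2, Lemma 3.4, the claim in the proof of Lemma 3.6, and Lemma 3.8 of \cite{BLLO}. The same statements hold for $(\nu',\psi\circ\oi,\oi(\su))$.

\begin{lemma}\label{big}
If $\cU\subset\F$ is a compact set of flags transverse to $e^+$, there is $R$ such that $k\cU\subset O_R(kao,o)$ for all $k\in K$ and $a\in\exp\fa^+$.
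\end{lemma}
\begin{proof}
We may take $k=e$. A point of $\cU$ is $nw_0P$ with $n$ in a bounded subset of $N$. The cone from $nao$ toward this point contains $no$. Also $d_X(ao,nao)=d_X(o,a^{-1}nao)$ is bounded. Two cones toward the same flag are no further apart than their apices, and the lemma follows.
\end{proof}

\subsection*{Hyperbolic spaces}
Suppose that $\Ga$ is of hyperbolic type. In case (a) we take $Y$ to be a Cayley graph, so in both cases the action on $Y$ is acylindrical. This means that for each $D$ there are $L$ and $n$ such that at most $n$ elements move each of two points at distance $\ge L$ by at most $D$. Let $\delta$ be a hyperbolicity constant, and write $d_Y(\ga,\ga')=d_Y(\ga y_0,\ga'y_0)$.

Let $\bar\Ga\subset\mathbb R^\Ga$ be the closure of the functions $d_Y(\cdot,\ga)-d_Y(e,\ga)$. This is a compact metrizable $\Ga$-space, and we regard elements of $\Ga$ as points of it. Gromov products extend continuously by
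$$(\om|\ga)_{\ga'}=\tfrac12\big(d_Y(\ga,\ga')+\om(\ga')-\om(\ga)\big)\qquad(\om\in\bar\Ga).$$
We say that $z_1,\dots,z_j\in\Ga$ \emph{lie on the line} $(\om,\om')$ \emph{with error $D$} if, for all $\ga,\ga'\in\Ga$ close enough to $\om,\om'$, every geodesic $[\ga y_0,\ga'y_0]$ passes within $D$ of $z_1y_0,\dots,z_jy_0$ in this order. Finitely many such statements about one line can be read on a single geodesic. Three points in order have Gromov product at most $3D$ at the middle one. Conversely, we have the standard local-to-global principle.

\begin{lemma}\label{chain}
Let $j\geq2$, $z_0,z_{j+1}\in\bar\Ga$ and $z_1,\dots,z_j\in\Ga$. Suppose $(z_{i-1}|z_{i+1})_{z_i}\le D$ for $1\le i\le j$, and that $d_Y(z_i,z_{i+1})$ is large in terms of $D$ and $\delta$ for $1\le i<j$. Then $z_1,\dots,z_j$ lie on the line $(z_0,z_{j+1})$ with error $D+O(\delta)+1$.
\end{lemma}

For a finite set $\cA\subset\Ga$ and $z,z'\in\bar\Ga$, define the set of \emph{markers}
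$$\cM_{\cA,D}(z,z')=\{\ga\in\Ga:(z|\ga a)_\ga\le D\text{ and }(\ga|z')_{\ga a}\le D\text{ for some }a\in\cA\}.$$

\begin{lemma}\label{marker}
If $d_Y(e,a)$ is large in terms of $D$ for all $a\in\cA$, then any $d_Y$-ball of radius $t\ge1$ contains $O(t)$ elements of $\cM_{\cA,D}(z,z')$, uniformly in $z,z'$ and the center.
\end{lemma}
\begin{proof}
Fix $a\in\cA$ and finitely many corresponding markers. By Lemma \ref{chain}, all the pairs $\ga,\ga a$ lie on one geodesic with error $D'=D+O(\delta)+1$. Those in the ball project to an interval of length $O(t)$. If $\ga$ and $\ga'$ project to the same unit interval, then $\ga^{-1}\ga'$ moves both $y_0$ and $ay_0$ by $O(D')$. Acylindricity bounds the number of such $\ga'$.
\end{proof}

\section{Spectral estimates}\label{s:spec}
In this section $\Ga$ is any Zariski dense discrete subgroup.

\subsection*{Spectral windows}
Let $U(v)f(x)=f(x\exp v)$ be the unitary representation of $\fa$ on $L^2(\m)$, and put $c_f(v)=\langle U(v)f,f\rangle$. For $T,w\ge1$ let $\mathsf P_{T,w}$ be the spectral projection onto the window
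$$\mathcal W(T,w)=\{\theta\in\fa^*:|\theta(\su)|\le1/T,\ \|\theta|_E\|\le1/w\},$$
and define $\|f\|_{T,w}=T^{1/2}\|\mathsf P_{T,w}f\|$. This seminorm is $A$-invariant and nonincreasing in $w$, and
\begin{equation}\label{stop}
\|f\|_{T,w}^2\le T\|f\|_{1,w}^2 .
\end{equation}

\begin{lemma}\label{window}
We have $\|f\|^2_{T,w}\ll w^{-d}\int_{\cD(T,w)}|c_f|$. If $f\ge0$, the reverse inequality also holds. In particular $|f|\le f'$ implies $\|f\|_{T,w}\ll\|f'\|_{T,w}$.
\end{lemma}
\begin{proof}
If $\varsigma_f$ is the spectral measure of $f$ and $\phi$ is a Schwartz function on $\fa$, then
$$\int\phi\Big(\frac tT\su+\frac yw\Big)c_f(t\su+y)\,dt\,dy=Tw^d\int\hat\phi\big(T\theta(\su),w\theta|_E\big)\,d\varsigma_f(\theta).$$
For the first claim take $\phi$ supported in $\cD(1,1)$, with $\hat\phi\ge\one_{\mathcal W(1,1)}$. For the second take $\phi\ge\one_{\cD(1,1)}$, with $\hat\phi$ supported in $\mathcal W(1,1)$.
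\end{proof}

\subsection*{Contracting elements}
Fix a transverse pair $\xi_*,\eta_*\in\La$. Let $B^+,B^-$ be small closed balls about these points, for a $K$-invariant Riemannian metric, with $B^+\times B^-\subset\F^{(2)}$. An element $g\in\Ga$ is \emph{contracting} if $g:B^+\to\frac12B^+$ and $g^{-1}:B^-\to\frac12B^-$ are well-defined and $1$-Lipschitz. Let $\mathcal S$ be the semigroup consisting of $e$ and the contracting elements. For $g\in\mathcal S$, put $\sigma(g)=\sigma(g,\xi_*)$.

Apply \eqref{gromov} to the pairs $(\xi,g^{-1}\eta_*)$ and $(\xi_*,g^{-1}\eta)$. It shows that $\sigma(g,\cdot)$ and $\sigma(g^{-1},\cdot)$ are Lipschitz on $B^+$ and $B^-$ respectively, uniformly in $g\in\mathcal S$, and that on these balls
\begin{equation}\label{almost}
\sigma(g,\xi)=\sigma(g)+O(1),\qquad\oi\sigma(g^{-1},\eta)=\sigma(g)+O(1).
\end{equation}
In particular $\sigma(gg')=\sigma(g)+\sigma(g')+O(1)$. Let $C_B$ be the first implied constant in \eqref{almost} plus twice the diameter of $\cG(B^+\times B^-)$.

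\begin{lemma}\label{span}
There is a finite set $S_0\subset\mathcal S$ such that, whenever $\|X_s-\sigma(s)\|\le C_B$ for all $s\in S_0$, we have $\max_s|\theta(X_s)|\ge\|\theta\|$ for all $\theta\in\fa^*$.
\end{lemma}
\begin{proof}
We use two results of Benoist \cite{Be}: the Jordan projections $\lambda(g)$ of loxodromic $g\in\Ga$ span $\fa$, and the pairs $(\xi_g,\xi_{g^{-1}})$ of their attracting and repelling flags are dense in $\La\times\La$. Take $f$ with $\xi_{f^{\pm1}}\in\inte\frac12B^\pm$. Given a loxodromic $g\in \Ga$, Zariski density provides $h,h'\in\Ga$ such that $h\xi_g$ is transverse to $\xi_{f^{-1}}$ and $h'\xi_f$ is transverse to $\xi_{g^{-1}}$. For a fixed large $j$ and all large $n$, the element $s=f^jhg^nh'f^j$ is contracting, and $\sigma(s)=n\lambda(g)+O(1)$. Let $\lambda(g)$ run through a basis of $\fa$ and take $n$ large.
\end{proof}

\subsection*{Leafwise differences}
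Fix Lipschitz functions $\chi^\pm$ on $\F$, positive on $\inte B^\pm$ and zero elsewhere, such that $\alpha_0=\chi^+\nu$ and $\alpha_0'=\chi^-\nu'$ are probability measures. Fix also a smooth probability density $\rho$ supported in the unit ball of $\fa$.

\begin{Def}
Let $\Theta\ge1$, $\ell\in\fa^+$ and $\Delta\ge0$. A family $\cP$ of measures is \emph{$(\Theta,\ell,\Delta)$-controlled} if each member is a finite convex combination of one of the forms
\begin{align*}
\alpha&=\textstyle\sum\qq(g)\,g_*\alpha_0&&\text{with }\textstyle\sum\qq(g)e^{\psi(\sigma(g))}\one_{gB^+}\le\Theta,\\
\alpha'&=\textstyle\sum\qq(g)\,(g^{-1})_*\alpha'_0&&\text{with }\textstyle\sum\qq(g)e^{\psi(\sigma(g))}\one_{g^{-1}B^-}\le\Theta,
\end{align*}
where $g\in\mathcal S$ and $\|\sigma(g)-\ell\|\le\Delta$. Unprimed letters will always denote measures of the first form, and primed letters those of the second.
\end{Def}

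By conformality, the density of $g_*\alpha_0$ with respect to $\nu$ at $g\xi$ is $\chi^+(\xi)e^{\psi(\sigma(g,\xi))}$. Hence $\alpha\ll\Theta\alpha_0$ and $\alpha'\ll\Theta\alpha'_0$. Here and below $\ll$ means inequality up to a multiplicative constant.

A \emph{test measure over $\cP$} is a measure $d\tau=F(\xi,\eta,b)\,d\alpha\,d\alpha'db$ on $G/M$, where $\alpha,\alpha'\in\cP$, and $0\le F\le c_0$ is $c_0$-Lipschitz on $B^+\times B^-\times\fa$ and vanishes for $\|b\|\ge c_0$. The constant $c_0$ depends only on $B^\pm$, $\rho$ and $S_0$. We fix it large enough for the proof of Proposition \ref{step}. Put
$$Q=B^+\times B^-\times\{\|b\|\le c_0\},\qquad h_\tau=\frac{d\tau}{d\tilde\m},\qquad[\tau](\Ga x)=\sum_{\ga\in\Ga}h_\tau(\ga x).$$
Then $h_\tau\ll\Theta^2\one_Q$, the sum $\sum_\ga\one_Q(\ga x)$ is bounded, and $[\ga_*\tau]=[\tau]$.

A \emph{leafwise difference over $\cP$} is a function $H=[\tau_1]-[\tau_2]$, where the test measures $\tau_1,\tau_2$ have the same image in the space of unstable leaves, or the same image in the space of stable leaves.

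\begin{lemma}\label{decay}
If $H$ is a leafwise difference over a $(\Theta,\ell,\Delta)$-controlled family, then $|c_H(\pm v)|\ll\Theta^2e^{C\Delta}e^{-\dep(v-\ell)}$ for all $v\in\fa$, where $C$ depends only on $G$.
\end{lemma}
\begin{proof}
The function $c_H$ is even and $|c_H|\ll\Theta^2$. We may therefore assume that $\dep(v-\sigma(g))\ge0$ for all the elements $g$ involved.

Consider first the unstable case, and put $\tau=\tau_1-\tau_2$. For $y\in Q$, let $y_*$ be the point of its unstable leaf with $y_*^+=\xi_*$. Then $y=y_*n$ with $n$ in a bounded subset of $N^+$. Since $y_*$ depends only on the leaf,
$$c_H(v)=\int\big(H(y\exp(-v))-H(y_*\exp(-v))\big)\,d\tau(y).$$
Put $x=\ga y\exp(-v)$ and $x_*=\ga y_*\exp(-v)$, so that $x=x_*\exp(v)n\exp(-v)$. It suffices to prove, for $h=h_{\tau_i}$, that
\begin{equation}\label{osc}
|h(x)-h(x_*)|\ll\Theta^2e^{C\Delta}e^{-\dep(v-\ell)}\big(\one_Q(x)+\one_Q(x_*)\big),
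\end{equation}
and then to sum over $\ga$. Write $h=\sum\qq(g)h_g$, where
$$h_g(x)=(Fe^{-\psi\circ\cG})(x)\cdot\frac{d\alpha'}{d\nu'}(x^-)\cdot\chi^+(g^{-1}x^+)e^{\psi(\sigma(g,g^{-1}x^+))}.$$
Suppose $h_g(x)\ne0$; the case $h_g(x_*)\neq0$ is the same. By \eqref{almost}, the point $g^{-1}x\exp\sigma(g)$ lies in a fixed compact set. Its distance to $g^{-1}x_*\exp\sigma(g)$ is $O(e^{-\dep(v-\sigma(g))})$, so the same bound holds for the distance between $g^{-1}x^+$ and $g^{-1}x_*^+$. Moreover $x^-=x_*^-$, and the distance from $x$ to $x_*$ is $O(e^{-\dep v})$, where $\dep v\ge\dep(v-\ell)$. The Lipschitz bounds on $F$, $\cG$, $\chi^+$ and $\sigma(g,\cdot)$ give
$$|h_g(x)-h_g(x_*)|\ll\Theta\, e^{\psi(\sigma(g))}e^{C\Delta-\dep(v-\ell)}\,\one_{gB^+}(x^+)\one_Q(x).$$
Summing against $\qq$ proves \eqref{osc}.

In the stable case, start from $c_H(v)=\int H(x\exp v)\,d\tau(x)$ and compare points on a stable leaf. Decompose $\alpha'$ instead of $\alpha$, and use the renormalization $y\mapsto gy\exp(-\sigma(g))$. The estimates are identical.
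\end{proof}

Set $\Phi(\alpha,\alpha')=[\rho(b)\,d\alpha\,d\alpha'db]$ and $\Phi_0=\Phi(\alpha_0,\alpha'_0)$. The next proposition is the key estimate. Its implied constants do not depend on $\cP$, $\Theta$, $T$, $w$ or $w'$.

\begin{prop}\label{step}
Let $\cP$ be a $(\Theta,\ell,\Delta)$-controlled family and let $T\ge w\ge1$. Let $\mathfrak h$ be the supremum of $\|H\|_{T,w}$ over leafwise differences over $\cP$, and put $\mathfrak e=w^{-1}\Theta^2\|\Phi_0\|_{T,w}$.
\begin{enumerate}
\item If $\alpha_1,\alpha_1',\alpha_2,\alpha_2'\in\cP$, then $\|\Phi(\alpha_1,\alpha_1')-\Phi(\alpha_2,\alpha_2')\|_{T,w}\ll\mathfrak h+\mathfrak e$.
\item Suppose that $\cP$ contains $\alpha$, $\alpha'$, and $s_*\alpha$, $(s^{-1})_*\alpha'$ for all $s\in S_0$. Then $\Phi=\Phi(\alpha,\alpha')$ satisfies, for all $w'\ge w$,
$$\|\Phi\|_{T,w}^2-\|\Phi\|^2_{T,w'}\ll(w'\mathfrak h+\mathfrak e)^2.$$
\end{enumerate}
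\end{prop}
\begin{proof}
Let $\tau$ be the law of a random point $(\xi,\eta,b)$. To \emph{resample $\tau$ by $(\alpha,\alpha')$}, draw independent points $\xi_1\sim\alpha$ and $\eta_1\sim\alpha'$ and make the two moves
\begin{align*}
(\xi,\eta,b)&\mapsto\big(\xi_1,\eta,\,b+\cG(\xi_1,\eta)-\cG(\xi,\eta)\big)\\&\mapsto\big(\xi_1,\eta_1,\,b+\cG(\xi_1,\eta)-\cG(\xi,\eta)\big).
\end{align*}
The first move is along an unstable leaf and the second along a stable leaf.

Every law below is that of a point $(\xi,\eta,b_0+Z)$. Here $b_0$ has density $\rho$ and is independent of everything else, and $Z$ is a bounded Lipschitz function of a few independent flags, two of which are $\xi$ and $\eta$. Such a law is a test measure with $F=\mathbb E[\rho(b-Z)\mid\xi,\eta]$. So each resampling changes $[\tau]$ by two leafwise differences.

We call $R=[F\,d\alpha\,d\alpha'db]$ a \emph{remainder} if $F$ is smooth in $b$ and $|F|\ll\one_{\|b\|\le c_0}$. Then $|R|\ll\Theta^2\sum U(v_i)\Phi_0$ for a fixed finite set of $v_i$. Lemma \ref{window} gives $\|R\|_{T,w}\ll\Theta^2\|\Phi_0\|_{T,w}$. Differentiation in $b$ along $X\in\fa$ is the generator $\partial_X$ of $U$, which has spectral multiplier $i\theta(X)$. On $\mathcal W(T,w)$ we have $\|\theta\|\le2/w$.

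(1) Resample $\rho\,d\alpha_1d\alpha_1'db$ by $(\alpha_2,\alpha_2')$ and write $\rho(b-Z)=\rho(b)-\int_0^1\partial_Z\rho(b-tZ)\,dt$. This expresses $\Phi(\alpha_1,\alpha_1')-\Phi(\alpha_2,\alpha_2')$ as two leafwise differences plus a sum of $r$ first derivatives of remainders. The claim follows.

(2) Fix $s\in S_0$, and let $\xi\sim\alpha$, $\eta\sim\alpha'$ be independent. Let $\tau_1$ be the law of $(s\xi,\eta,b_0)$. Let $\tau_2=(s^{-1})_*\tau_1$, which is the law of $(\xi,s^{-1}\eta,b_0-\sigma(s,\xi))$. Then $[\tau_1]=[\tau_2]$. Resample each of them twice by $(\alpha,\alpha')$. We obtain the laws of $(\xi_2,\eta_2,b_0+Z_i+Z')$ for $i=1,2$, where
\begin{gather*}
Z_1=\cG(\xi_1,\eta)-\cG(s\xi,\eta),\qquad Z'=\cG(\xi_2,\eta_1)-\cG(\xi_1,\eta_1),\\
Z_2=-\sigma(s,\xi)+\cG(\xi_1,s^{-1}\eta)-\cG(\xi,s^{-1}\eta).
\end{gather*}
Expand $\mathbb E[\rho(b-Z_i-Z')\mid\xi_2,\eta_2]$ to first order by Taylor's formula with integral remainder, and subtract. The terms in $Z'$ cancel, and $Z_1,Z_2$ are independent of $(\xi_2,\eta_2)$. Hence, with $X_s=\mathbb E(Z_1-Z_2)$,
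\begin{equation}\label{ident}
\partial_{X_s}\Phi=\sum_{i=1}^8H_i+\sum_{j,k=1}^r\partial_j\partial_kR_{jk},
\end{equation}
where the $H_i$ are leafwise differences and the $R_{jk}$ are remainders. Note that $\|X_s-\sigma(s)\|\le C_B$.

By Lemma \ref{span}, the band $\mathcal W(T,w)-\mathcal W(T,w')$ splits into $\#S_0$ Borel pieces, with $|\theta(X_s)|\ge\|\theta\|\ge1/w'$ on the piece indexed by $s$. Project \eqref{ident} to that piece and divide by $i\theta(X_s)$. The multiplier applied to $H_i$ is at most $w'$. The multiplier applied to $R_{jk}$ is at most $\|\theta\|\le2/w$. This proves (2).
\end{proof}

\section{Returns away from the direction of the flow}\label{s:univ}
From now on we assume that $r\ge4$ and that $\{a_t\}$ is conservative for $\m$.

\begin{lemma}\label{infinite}
For each fixed $w$, we have $\|\Phi_0\|_{T,w}\to\infty$ as $T\to\infty$.
\end{lemma}
\begin{proof}
For small $y\in E$, the function $f=\min(\Phi_0,U(y)\Phi_0)\ge0$ is nonzero in $L^2(\m)$, and $c_{\Phi_0}(t\su+y)\ge c_f(t\su)$. Conservativity gives $\int_{\mathbb R}c_f(t\su)\,dt=\infty$. Now use the reverse inequality in Lemma \ref{window}.
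\end{proof}

\subsection*{Proof of Theorem \ref{univ}}
Let $\bar Q$ be the image of $Q$ in $\Ga\ba G/M$, and suppose that the integral is finite for some $\cC$. Outside $\pm\cC$, every $v\in\cD(\infty,w)$ has norm at most $Cw$. Put
$$J(w)=1+\int_{v\notin\pm\cC,\ \|v\|\le Cw}\m(\bar Q\cap\bar Q\exp v)\,dv .$$
Since $2-d=3-r<0$, our assumption gives $\sum_j2^{j(2-d)}J(2^j)<\infty$.

Let $\cP$ consist of $\alpha_0$, $\alpha'_0$, $s_*\alpha_0$ and $(s^{-1})_*\alpha'_0$ for $s\in S_0$. This family is controlled with $\ell=0$. For a leafwise difference $H$ over $\cP$, we have $|c_H(v)|\ll\m(\bar Q\cap\bar Q\exp v)$ for all $v$. By Lemma \ref{decay}, $c_H$ decays exponentially on $\pm\cC$. Lemma \ref{window} thus gives $\mathfrak h^2\ll w^{-d}J(w)$, uniformly in $T$.

Take $T=2^{j_1}$, and sum Proposition \ref{step}(2) over $w=2^j$, $w'=2w$, for $j_0\le j<j_1$. We get
$$\|\Phi_0\|^2_{T,2^{j_0}}\le\|\Phi_0\|_{T,T}^2+C\sum_j2^{j(2-d)}J(2^j)+C4^{-j_0}\|\Phi_0\|_{T,2^{j_0}}^2 .$$
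By \eqref{stop} and Lemma \ref{window}, $\|\Phi_0\|_{T,T}^2\ll T^{1-d}J(T)$, which is bounded. Fix $j_0$ with $C4^{-j_0}\le1/2$. Then $\|\Phi_0\|_{T,2^{j_0}}$ stays bounded as $j_1\to\infty$, contradicting Lemma \ref{infinite}.\qed

\subsection*{Proof of Corollary \ref{proper}}
Let $\exp V\subset H$, where $V\subset\fa$ has dimension four. Then $\exp V$ acts properly on $\Ga\ba G/M$. Let $\bar Q$ be compact. For any $x$ and any coset $V+y$, the set $\{v\in V+y:x\exp v\in\bar Q\}$ has uniformly bounded diameter. Hence $\int_{\|v\|\le w}\m(\bar Q\cap\bar Q\exp v)\,dv\ll w^{r-4}$, and the integral in Theorem \ref{univ} converges. So no regular directional flow is conservative, and Theorem \ref{bllo} applies.\qed

\section{An alphabet from a recurrent flow}\label{s:alph}
We now assume in addition that $\Ga$ is of hyperbolic type. Recurrence in both time directions and the zero-one law \cite[Prop. 3.1]{BLLO} give $\nu(\La_\su)=1=\nu'(\La_{\oi(\su)})$. In particular both measures are supported on $\La$. The goal of this section is the following proposition. What matters is that $C_0$ does not depend on $\e$.

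\begin{prop}\label{alphabet}
The balls $B^\pm$ and a constant $C_0$ can be chosen with the following property. For every $\e>0$ there are $R,D>0$ such that, for every $L>0$, there is a probability measure $\pp$ on a finite set $\cA\subset\mathcal S$ satisfying:
\begin{enumerate}
\item $\sum_a\pp(a)e^{\psi(\sigma(a))}\one_{aB^+}\le C_0$ and $\sum_a\pp(a)e^{\psi(\sigma(a))}\one_{a^{-1}B^-}\le C_0$;
\item for each $g\in G$, each of the inclusions $aB^+\subset O_R(go,o)$ and $a^{-1}B^-\subset O_R(go,o)$ fails with $\pp$-probability at most $\e$;
\item for each $\om\in\bar\Ga$, each of the inequalities $(a|\om)_e\le D$ and $(a^{-1}|\om)_e\le D$ fails with $\pp$-probability at most $\e$;
\item $(a^{-1}|a')_e\le D$, $d_Y(e,a)\ge L$ and $\dep\sigma(a)\ge L$ for all $a,a'\in\cA$.
\end{enumerate}
\end{prop}

\subsection*{Non-concentration}
We state the next three lemmas for $\nu$. They hold for $\nu'$ with the same proofs. Convergence of elements of $\Ga$ to a flag is understood as in \cite[Sec. 2]{BLLO}. It is equivariant under left multiplication, and unaffected by right multiplication by a fixed element.

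\begin{lemma}\label{blowup}
Let $\phi$ be a bounded Borel function on $\F$. For $\nu$-a.e. $\xi$ there are a sequence $\ga_i\to\xi$ in $\Ga$ and an open set $B$ meeting $\La$ such that $\int_B|\phi(\ga_i\xi')-\phi(\xi)|\,d\nu(\xi')\to0$.
\end{lemma}
\begin{proof}
Since $\La$ is Zariski dense and $K$ is compact, we can choose $\cU$ in Lemma \ref{big} so that $k\inte\cU$ meets $\La$ for every $k\in K$. Take $R$ large enough for that lemma, and with $\xi\in\La_{\su,R}$. Apply Lemma \ref{shadow}(4) to $|\phi-c|$ for all rational $c$. We get $\ga_i\to\xi$ such that the average of $|\phi-\phi(\xi)|$ over $O_R(o,\ga_io)$ tends to $0$. Change variables by $\ga_i$ and use Lemma \ref{shadow}(1),(2). It follows that the integral of $|\phi\circ\ga_i-\phi(\xi)|$ over $O_R(\ga_i^{-1}o,o)$ tends to $0$. This shadow contains $k_i\cU$ for some $k_i\in K$. Pass to a subsequence along which $k_i$ converges.
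\end{proof}

\begin{lemma}\label{variety}
Every proper subvariety of $\F$ is $\nu$-null.
\end{lemma}
\begin{proof}
Embed $\F$ equivariantly in a projective space. Suppose that a homogeneous polynomial $f$, not identically zero on $\F$, has a zero set of positive measure. Apply Lemma \ref{blowup} to the indicator of this set, at one of its points. Restrictions to $\F$ of polynomials of a given degree form a finite-dimensional space. So suitable multiples of $f\circ\ga_i$ subconverge to some $f_\infty$ that is nonzero on $\F$. It vanishes $\nu$-a.e. on $B$, hence on $\La\cap B$. By minimality, finitely many translates of $\La\cap B$ cover $\La$. This contradicts the Zariski density of $\La$.
\end{proof}

As $\Ga$ is closed and $P$ is amenable, $\Ga$ acts amenably on $\F$ with respect to every quasi-invariant measure \cite{ADR}. There are therefore measurable, almost everywhere $\Ga$-equivariant maps $\xi\mapsto\zeta^+_\xi$ on $(\F,\nu)$ and $\eta\mapsto\zeta^-_\eta$ on $(\F,\nu')$, with values in the probability measures on $\bar\Ga$. Put $\zeta^+=\int\zeta^+_\xi\,d\nu$ and $\zeta^-=\int\zeta^-_\eta\,d\nu'$. These two measures are $\Ga$-quasi-invariant.

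\begin{lemma}\label{Yspread}
We have $\sup_{z\in\Ga}\zeta^+\{\om:(\om|z)_e>D\}\to0$ as $D\to\infty$.
\end{lemma}
\begin{proof}
Write $\om\sim\om'$ if $\sup_{z\in\Ga}\min\{(\om|z)_e,(\om'|z)_e\}=\infty$. On the set where $\om\sim\om$, this is a $\Ga$-invariant equivalence relation whose classes correspond to points of the Gromov boundary $\partial Y$.

If the lemma fails, there are sets $E_n=\{\om:(\om|z_n)_e>n\}$ with $\zeta^+(E_n)\ge c>0$. Then $\limsup_n(E_n\times E_n)$ has positive product measure, so some class $\mathfrak c$ has $\zeta^+(\mathfrak c)>0$. Its stabilizer $\Ga_{\mathfrak c}$ is virtually cyclic, by acylindricity and \cite[Thm. 1.1]{Os}.

Apply Lemma \ref{blowup} to $\phi(\xi)=\zeta^+_\xi(\mathfrak c)$, at a point where $\phi(\xi)>0$. We find $\ga_i\to\xi$ such that $\zeta^+(\ga_i^{-1}\mathfrak c)$ is bounded below. Only finitely many classes have such a large measure, so infinitely many $\ga_i$ lie in one coset $\Ga_{\mathfrak c}\ga$. Thus $\Ga_{\mathfrak c}$ is infinite. Let $\langle h\rangle$ be a cyclic subgroup of finite index in it. Then $\xi$ is the limit of a sequence $h_0h^{n_i}$, where $h_0$ is one of finitely many coset representatives.

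Since $h\cdot h^{n_i}=h^{n_i}\cdot h$, the flag $h_0^{-1}\xi$ is fixed by $h$. The kernel of the action of $\Ga$ on $\F$ is finite, so the fixed set of $h$ is a proper subvariety. Hence, up to a null set, $\{\phi>0\}$ lies in finitely many proper subvarieties. This contradicts Lemma \ref{variety}.
\end{proof}

\subsection*{Proof of Proposition \ref{alphabet}}
Choose $D_0$ so that the supremum in Lemma \ref{Yspread} is less than $1$ for both $\zeta^\pm$. Choose $f\in\Ga$ with $d_Y(e,f)$ large in terms of $D_0$ and the action on $Y$. The sets
$$\Omega^-=\{\om:(\om|f)_e\le D_0\},\qquad\Omega^+=\{\om:(e|\om)_f\le D_0\}=f\{\om:(f^{-1}|\om)_e\le D_0\}$$
have positive measure for $\zeta^-$ and $\zeta^+$ respectively. By Lemma \ref{variety}, we can choose the transverse centers $\xi_*$ and $\eta_*$ in the supports of $\zeta^+_\xi(\Omega^+)\,d\nu(\xi)$ and $\zeta^-_\eta(\Omega^-)\,d\nu'(\eta)$. Fix $B^\pm$ accordingly.

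On the space of triples $\hat x=(x,\om^-,\om^+)\in G/M\times\bar\Ga\times\bar\Ga$, consider the measure
$$d\hat\m=d\zeta^-_{x^-}(\om^-)\,d\zeta^+_{x^+}(\om^+)\,d\tilde\m(x).$$
It is invariant under $\Ga$, and under $A$ acting on $x$ alone. Its quotient by $\Ga$ is an extension of $\m$ with probability fibers, so $a_1$ acts conservatively on it. The set
$$\Omega=\big(\tfrac14B^+\times\tfrac14B^-\times\{\|b\|\le1\}\big)\times\Omega^-\times\Omega^+$$
has finite positive measure. The first return map of $a_1$ to the image of $\Omega$ in the quotient preserves the measure. Take a random point of that image and its $n$-th return, and lift both to $\Omega$ by a Borel section. We obtain random points
$$\hat x\in\Omega,\qquad\hat y=\ga^{-1}\hat xa_t\in\Omega\qquad(\ga\in\Ga,\ t\ge n),$$
whose laws are both $\ll\hat\m|_\Omega$, uniformly in $n$. Let $\pp_n$ be the law of $\ga$.

We have $\ga=g_1a_tg_2^{-1}$, where $g_1,g_2$ lie in a compact set and $g_i^\pm\in\frac14B^\pm$. So for large $n$ the element $\ga$ is contracting, and both $\sigma(\ga)$ and $\mu(\ga)$ equal $t\su+O(1)$. The sets $\ga B^+\ni x^+$ and $\ga^{-1}B^-\ni y^-$ have diameter tending to $0$ uniformly as $n\to\infty$. For a fixed $R_0$ we also have $\ga\in\Ga_{\su,R_0}$ and $\ga^{\pm1}B^\pm\subset O_{R_0}(o,\ga^{\pm1}o)$.

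\emph{Overlaps.} Let $\Xi(\ga)$ be the sum of $\pp_n(\ga')e^{\psi(\sigma(\ga'))}$ over those $\ga'$ with $\|\mu(\ga')\|\le\|\mu(\ga)\|$ and $\ga'B^+\cap\ga B^+\ne\emptyset$. Fix $\ga'$. By Lemma \ref{shadow}(3), these two conditions on the random element $\ga$ force $x^+\in O_{R_0'}(o,\ga'o)$. By Lemma \ref{shadow}(2), this has probability $O(e^{-\psi(\sigma(\ga'))})$. Hence $\sum_\ga\pp_n(\ga)\Xi(\ga)\ll1$, uniformly in $n$. Using $\hat y$, we get the same bound for the sum $\Xi'$ defined with the sets $\ga^{-1}B^-$. So there is $C$, independent of $n$, such that $\Xi,\Xi'\le C$ with probability at least $3/4$.

\emph{Position in $Y$.} Both $e$ and $\ga$ belong to $\cM_{\{f\},D_0}(\om^-,\om^+)$. Since $\|\mu(\ga)\|\to\infty$ with $n$, Lemma \ref{marker} shows that $d_Y(e,\ga)\to\infty$ almost surely. The pairs $e,f$ and $\ga,\ga f$ lie on the line $(\om^-,\om^+)$ with some error $D_0'$. When $d_Y(e,\ga)$ is large, one pair precedes the other, so $\ga$ has one of two types:
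\begin{itemize}
\item[(I)] $(\ga^{-1}|f)_e\le3D_0'$ and $(e|\ga)_f\le3D_0'$;
\item[(II)] the same inequalities with $\ga$ and $\ga^{-1}$ exchanged.
\end{itemize}
If $a,a'$ have type (I), apply Lemma \ref{chain} to $a^{-1},e,f,a'$. If they have type (II), apply it to $a',e,f,a^{-1}$. In either case $(a^{-1}|a')_e$ is bounded in terms of $D_0$ and $\delta$.

\emph{The alphabet.} Given $\e$, we choose $R$ and $D$ below, independently of $n$. We may assume that $L$ is large compared with $D$. For $n$ large, we can choose a finite set $\cA$ with $\pp_n(\cA)\ge1/5$, whose elements all have the same type and satisfy $\Xi,\Xi'\le C$ and $d_Y(e,\cdot)\ge L$. Let $\pp$ be the normalized restriction of $\pp_n$ to $\cA$. Then (4) holds for large $n$.

Given $\xi$, take $a\in\cA$ with $\xi\in aB^+$ and $\|\mu(a)\|$ maximal. The first sum in (1), evaluated at $\xi$, is at most $5\,\Xi(a)$. The second sum is bounded in the same way. So (1) holds with $C_0=5C$.

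For (2), let $\e'>0$. By Lemma \ref{variety} and compactness of $K$, there is a compact set $\cU$ of flags transverse to $e^+$ such that $\nu(k\cU),\nu'(k\cU)\ge1-\e'$ for all $k\in K$. Let $R$ be given by Lemma \ref{big} for a slightly larger compact neighborhood of $\cU$. Let $go\in k\exp(\fa^+)o$. For large $n$, the condition $x^+\in k\cU$ implies $\ga B^+\subset O_R(go,o)$, and $y^-\in k\cU$ implies $\ga^{-1}B^-\subset O_R(go,o)$. Each failure thus has probability $O(\e')$.

For (3), continuity and finiteness of $\cA$ reduce us to $\om=z\in\Ga$. Since $e$ and $\ga$ lie on the line $(\om^-,\om^+)$, one of the two products $(\ga|\om^\pm)_e$ is at least $d_Y(e,\ga)-3D_0'\ge D$. So $(\ga|z)_e>D$ implies $(\om^\pm|z)_e\ge D-\delta$ for that sign. By Lemma \ref{Yspread}, this has probability $O(\e')$ when $D$ is large. For $\ga^{-1}$ we argue with $\hat y$. Taking $\e'$ small finishes the proof.\qed

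\section{Transience for groups of hyperbolic type}\label{s:main}
We keep the assumptions of Section \ref{s:alph} and derive a contradiction. The parameters are chosen in the order
$$B^\pm,\ C_0;\qquad C_1;\qquad\e,\ R,\ D;\qquad L;\qquad(\cA,\pp);\qquad k.$$
Implied constants may depend on everything before $k$, with one exception. We write $O_*(k)$ for a quantity bounded, for all large $k$, by $k$ times a constant that depends only on $G$ and $B^\pm$.

\subsection*{Blocks}
Put $\bar v=\sum\pp(a)\sigma(a)$ and $\ell=k\bar v$, so that $\dep\bar v\ge L$. The \emph{deviation} of a word $a_1\cdots a_k$ in $\cA$ is $\max_{i<j}\|\sum_{i<l\le j}(\sigma(a_l)-\bar v)\|$. A word is \emph{typical} if its deviation is at most $2k$. For a typical word,
\begin{equation}\label{lln}
\sigma(a_{i+1}\cdots a_j)=(j-i)\bar v+O_*(k).
\end{equation}
Let $S=\{e\}\cup S_0\cup\cA$. Let $\cP_k$ be the family of all measures
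$$\sum\qq(s,a_1,\dots,a_k)\,(sa_1\cdots a_k)_*\alpha_0,\qquad\sum\qq(s,a_1,\dots,a_k)\,\big((a_1\cdots a_ks)^{-1}\big)_*\alpha'_0 ,$$
where $\qq$ is a probability on pairs consisting of $s\in S$ and a typical word, with $\qq\le2\pp(a_1)\cdots\pp(a_k)$.

Let $\alpha_k,\alpha'_k$ be the members obtained by taking $s=e$ and conditioning $\pp^{\otimes k}$ on deviation at most $k$. By Kolmogorov's inequality, this event has probability at least $1/2$ for large $k$. The family $\cP_k$ then also contains $\alpha_{k+1}$ and $\alpha'_{k+1}$, as well as $s_*\alpha_k$ and $(s^{-1})_*\alpha_k'$ for $s\in S_0$.

Iterate Proposition \ref{alphabet}(1), using \eqref{almost} and \eqref{lln}. We find that $\cP_k$ is $(\Theta,\ell,\Delta)$-controlled with $\Delta=O_*(k)$ and
$$\Theta^2e^{C\Delta}\ll C_1^k ,$$
where $C$ is the constant in Lemma \ref{decay}, and $C_1\ge2$ does not depend on $\e$, $L$ or $\cA$. Set
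$$w=w_k=C_1^{10k},\qquad\cC_k=\tfrac98\ell+\fa^+,\qquad\mathcal O_k=\cD(\infty,w)-(\cC_k\cup-\cC_k).$$
All $v\in\mathcal O_k$ satisfy $\|v\|\ll w$. We choose $\e$ so that $\e^{1/8}\le C_1^{-20(r+\kappa)}$, with $\kappa$ as in Definition \ref{type}. We then choose $L$ large in terms of $D$ and $C_1$.

\begin{prop}\label{rare}
For all large $k$ and all test measures $\tau_1,\tau_2$ over $\cP_k$,
$$\int_{\mathcal O_k}\langle U(v)[\tau_2],[\tau_1]\rangle\,dv\ll w^{1/5}.$$
\end{prop}

The proof orders the returns of an orbit along a line in $Y$. It then shows that, for most orbits, this order agrees with the order given by the Weyl chamber.

\subsection*{Good points}
Put $n=\lfloor k/8\rfloor$. Fix $s,s'\in S$ and $b\in\fa$ with $\|b\|\le c_0$. Draw the following independently:
\begin{itemize}
\item letters $a_1,\dots,a_k,a'_1,\dots,a'_k$ with law $\pp$;
\item a pair $(\xi_0,\om_0^+)$ with law $d\zeta^+_\xi\,d\alpha_0(\xi)$;
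\item a pair $(\eta_0,\om_0^-)$ with law $d\zeta^-_\eta\,d\alpha'_0(\eta)$.
\end{itemize}
Define
$$p_i=sa_1\cdots a_i,\qquad p'_i=(a'_{i+1}\cdots a'_ks')^{-1},$$
so that $p_i=p_{i-1}a_i$ and $p'_i=p'_{i-1}a'_i$. Let $\hat x$ have $\fa$-coordinate $b$ and
$$(x^+,\om^+)=p_k(\xi_0,\om_0^+),\qquad(x^-,\om^-)=p'_0(\eta_0,\om_0^-).$$
Let $\tau$ be a test measure over $\cP_k$. By equivariance of $\zeta^\pm$, its lift $\hat\tau=h_\tau\hat\m$ is at most a constant times the law of $\hat x$ on the event that both words are typical, summed over $s,s'$ and integrated over $b$. We introduce three conditions on the sample.

\smallskip
(G1) \emph{Each of the sequences $p_n,\dots,p_{7n}$ and $p'_n,\dots,p'_{7n}$ lies on the line $(\om^-,\om^+)$ with error $D_1=D+O(\delta)+1$.}

Reveal $a_1,a_2,\dots$ in turn, after the other data. By Proposition \ref{alphabet}(3), with probability at least $1-\e^n$ some $i\le n$ satisfies $(p_{i-1}^{-1}\om^-|a_i)_e\le D$. Revealing $a_k,a_{k-1},\dots$ instead, we find with probability at least $1-\e^n$ some $j>7n$ with $(a_j^{-1}|p_j^{-1}\om^+)_e\le D$. By Proposition \ref{alphabet}(4), Lemma \ref{chain} then applies to $\om^-,p_{i-1},\dots,p_j,\om^+$. The same argument works for the $p_i'$. So (G1) fails with probability at most $4\e^n$.

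\smallskip
Put $D_2=3D_1$. For $z,z'\in\bar\Ga$, at least one of which is in $\Ga$, define
$$I(z,z')=\begin{cases}\{\ga\in\Ga:(z|z')_\ga\le D_2\}&\text{in case (a),}\\ \cM_{\cA,D_2}(z,z')&\text{in case (b).}\end{cases}$$
Let $I_j^+$ be the part of $I(p_{6n},\om^+)$ within $d_Y$-distance $2^j$ of $p_{6n}$. Let $I_j^-$ be the part of $I(\om^-,p'_{2n})$ within $d_Y$-distance $2^j$ of $p'_{2n}$. Then $\#I_j^\pm\ll2^j$, by local finiteness in case (a) and by Lemma \ref{marker} in case (b).

Call $p\in I_j^+$ \emph{exceptional} unless
\begin{equation}\label{exc1}
x^-\in O_R(po,p_io)\quad\text{for some }5n<i\le6n .
\end{equation}
The set $p_{6n}^{-1}I_j^+$ is independent of $a_1,\dots,a_{6n}$. Reveal $a_{6n},a_{6n-1},\dots$ in turn. The element $p_i^{-1}p$ is known before $a_i$ is revealed, and $p_i^{-1}x^-\in a_i^{-1}B^-$. By Proposition \ref{alphabet}(2), each $p$ is exceptional with conditional probability at most $\e^n$.

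For $p\in I_j^-$, put
$$\Sigma(p)=\{\ga\in\Ga:x^-\in O_R(po,\ga o),\ d_X(\ga o,p'_{2n}o)\le C_2w\},$$
where $C_2$ is a large constant. These orbit points are within $R$ of a Weyl cone, so $\#\Sigma(p)\ll w^r$ by discreteness. Call $p$ \emph{exceptional} unless every $\ga\in\Sigma(p)$ satisfies
\begin{equation}\label{exc2}
x^+\in O_R(\ga o,p'_{i-1}o)\quad\text{for some }2n<i\le3n .
\end{equation}
After translation by $(p'_{2n})^{-1}$, the sets $I_j^-$ and $\Sigma(p)$ depend only on $\eta_0$, $\om^-_0$ and $a'_1,\dots,a'_{2n}$. Reveal $a'_{2n+1},a'_{2n+2},\dots$ in turn, and note that $(p'_{i-1})^{-1}x^+\in a'_iB^+$. By Proposition \ref{alphabet}(2), each $p$ is exceptional with conditional probability $O(w^r\e^n)$.

Let $J=C_3w^\kappa$, where $C_3$ is a large constant. The remaining conditions are:

\smallskip
(G2) \emph{For all $j\le J$, fewer than $2^j/(2J)$ points of $I_j^+$ are exceptional.}

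(G3) \emph{For all $j\le J$, fewer than $2^j/(2J)$ points of $I_j^-$ are exceptional.}

\smallskip
By Markov's inequality, these fail with probability $O(J^2w^r\e^n)$. Call $\hat x$ \emph{good} if it arises from a sample with typical words that satisfies (G1)--(G3). Our choice of $\e$ gives $\e^n\ll w^{-2r-2\kappa}$, and therefore
\begin{equation}\label{bad}
\hat\tau\{\hat x\text{ not good}\}\ll w^{-r}.
\end{equation}

\begin{lemma}\label{order}
For each good $\hat x$, the set of $v\in\mathcal O_k$ such that $\ga_0^{-1}\hat x\exp v$ is good for some $\ga_0\in\Ga$ has volume $O(k^{r+1})$.
\end{lemma}
\begin{proof}
Let $\hat y=\ga_0^{-1}\hat x\exp v$ be good. Let $p_i,p_i'$ be the points attached to $\hat x$, and let $q_i,q'_i$ be the $\ga_0$-translates of those attached to $\hat y$. For $\ga\in\Ga$ put $\pos(\ga)=\sigma(\ga,\ga^{-1}x^+)$. Then $\pos(\ga_0)=v+O(1)$, and \eqref{lln} gives
\begin{equation}\label{pos}
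\begin{gathered}
\pos(p_i)=i\bar v+O_*(k),\qquad\pos(q_i)=v+i\bar v+O_*(k),\\
\pos(q'_i)=v-(k-i)\bar v+O_*(k).
\end{gathered}
\end{equation}
Since $x,y\in Q$, we also have $\|\mu(\ga_0)\|\ll w$. By (G1), all the points with index between $n$ and $7n$ are within $D_1$ of one geodesic approximating $(\om^-,\om^+)$. We order them by their projections to it.

Suppose first that $p_{7n}$ precedes $q'_{2n}$. Let $j$ be least with $2^j\ge d_Y(p_{6n},q'_{2n})+4D_1$. We claim that $j\le J$, and that $I_j^+(\hat x)$ and $\ga_0I_j^-(\hat y)$ have at least $2^j/J$ points in common. This is where the distortion bound enters, through
$$d_Y(p_{6n},q'_{2n})\le d_Y(e,\ga_0)+O(k).$$
In case (a) it gives $j\ll w^\kappa$. Both sets contain the vertices of the geodesic between the projections of $p_{6n}$ and $q'_{2n}$, and there are $\gg2^j$ of these. In case (b) it gives $2^j\ll w^\kappa$, and both sets contain the marker $p_{7n-1}$. So the claim holds if $C_3$ is large.

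By (G2) and (G3), some common point $p$ is exceptional for neither $\hat x$ nor $\hat y$. Take $i\in(5n,6n]$ as in \eqref{exc1}. Since $d_X(p_io,q'_{2n}o)\le C_2w$ for $C_2$ large, the point $\ga_0^{-1}p_i$ lies in the set $\Sigma(\ga_0^{-1}p)$ attached to $\hat y$. So \eqref{exc2} gives $x^+\in O_R(p_io,q'_{i'}o)$ for some $i'<3n$. By Lemma \ref{shadow}(1),
$$\pos(q'_{i'})-\pos(p_i)=\sigma\big(p_i^{-1}q'_{i'},(q'_{i'})^{-1}x^+\big)\in\fa^++O(R).$$
With \eqref{pos}, this yields $v\in\fa^++10n\bar v+O_*(k)$. Now $10n\ge\frac54k-10$ and $\dep\bar v\ge L$. For large $L$ and $k$ we conclude that $v\in\cC_k$, contrary to $v\in\mathcal O_k$.

If $q_{7n}$ precedes $p'_{2n}$, the same argument with $\hat x$ and $\hat y$ exchanged gives $-v\in\cC_k$, which is again impossible.

Hence the stretch from $p'_{2n}$ to $p_{7n}$ overlaps the stretch from $q'_{2n}$ to $q_{7n}$, and $d_Y(e,q_{7n-1})\ll k$. Since $q_{7n-1}\in\cM_{\cA,D_2}(\om^-,\om^+)$, Lemma \ref{marker} leaves $O(k)$ possibilities for $q_{7n-1}$, in a set depending only on $\hat x$. By \eqref{pos}, each of them determines $v$ up to $O_*(k)$.
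\end{proof}

\subsection*{Proof of Proposition \ref{rare}}
Unfolding and lifting give
$$\langle U(v)[\tau_2],[\tau_1]\rangle=\sum_{\ga\in\Ga}\int h_{\tau_1}(x)\,h_{\tau_2}(\ga^{-1}x\exp v)\,d\hat\m(\hat x).$$
Recall that $\sum_\ga h_{\tau_i}(\ga x)\ll w^{1/10}$. By \eqref{bad}, the part of the integral where $\hat x$ is not good is $O(w^{1/10-r})$. By invariance of $\hat\m$, so is the part where $\ga^{-1}\hat x\exp v$ is not good. As $\mathcal O_k$ has volume $O(w^r)$, these two parts contribute $O(w^{1/10})$. By Lemma \ref{order}, the remaining part contributes $O(w^{1/10}k^{r+1})$. Since $k\ll\log w$, the proposition follows.\qed

\subsection*{Proof of Theorem \ref{main}}
By Theorem \ref{bllo}, it suffices to contradict conservativity. Let $H$ be a leafwise difference over $\cP_k$. For $v\in\cC_k$, Lemma \ref{decay} gives
$$|c_H(\pm v)|\ll w^{1/10}e^{-kL/8}e^{-\dep(v-\frac98\ell)}.$$
The integral of the last factor over $\cC_k\cap\cD(\infty,w)$ is $O(w^r)$. So for $L\ge80(r+1)\log C_1$, the two cones contribute $O(1)$ to $\int_{\cD(\infty,w)}|c_H|$. Adding Proposition \ref{rare} and applying Lemma \ref{window}, we get
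\begin{equation}\label{gain}
w_k\|H\|_{T,w_k}\ll w_k^{1-d/2+1/10}\le w_k^{-2/5}\qquad\text{for all }T\ge1 .
\end{equation}
This is where $d=r-1\ge3$ is used.

Let $k_0<k_1$ be large, and put
$$T=w_{k_1},\qquad\mathsf A=\|\Phi_0\|_{T,w_{k_0}},\qquad\Phi_k=\Phi(\alpha_k,\alpha'_k),\qquad\mathsf A_k=\|\Phi_k\|_{T,w_k}.$$
For $k_0\le k<k_1$, apply Proposition \ref{step} to $\cP_k$ with $w=w_k$. We have $\mathfrak e\ll w_k^{-9/10}\mathsf A$. Part (2), with $w'=w_{k+1}=C_1^{10}w_k$, compares $\mathsf A_k$ with $\|\Phi_k\|_{T,w_{k+1}}$. Part (1) bounds $\|\Phi_k-\Phi_{k+1}\|_{T,w_k}$, and hence also $\|\Phi_k-\Phi_{k+1}\|_{T,w_{k+1}}$. With \eqref{gain} we obtain
\begin{equation}\label{tele}
\mathsf A_k\le\mathsf A_{k+1}+Cw_k^{-2/5}+Cw_k^{-9/10}\mathsf A .
\end{equation}

It remains to treat the two ends of this chain of inequalities. Since $\cD(1,T)\subset\mathcal O_{k_1}$, the bound \eqref{stop}, Lemma \ref{window} and Proposition \ref{rare} give
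$$\mathsf A_{k_1}^2\ll T^{1-d+1/5}\le1 .$$
At the other end, apply Proposition \ref{step}(1) to the family $\{\alpha_0,\alpha'_0,\alpha_{k_0},\alpha'_{k_0}\}$. It is controlled with $\ell=0$, $\Theta^2\ll w_{k_0}^{1/10}$ and some $\Delta$ depending on $k_0$. By Lemmas \ref{decay} and \ref{window}, its quantity $\mathfrak h$ is at most a constant $C(k_0)$ independent of $T$. Thus
$$\mathsf A\le\mathsf A_{k_0}+C(k_0)+Cw_{k_0}^{-9/10}\mathsf A .$$
Combining these with \eqref{tele} gives $\mathsf A\le C'(k_0)+C'w_{k_0}^{-9/10}\mathsf A$, where $C'$ does not depend on $k_0$ or $k_1$. Fix $k_0$ so that the last coefficient is at most $1/2$. Then $\|\Phi_0\|_{T,w_{k_0}}\le2C'(k_0)$ for arbitrarily large $T$, contradicting Lemma \ref{infinite}.\qed

\subsection*{Proof of Corollary \ref{br}}
Suppose that $\nu(\La_\su)>0$. By Lemma \ref{shadow}(2) and the Borel-Cantelli lemma, $\sum_{\ga\in\Ga_{\su,R}}e^{-\psi(\mu(\ga))}=\infty$ for some $R$. Hence $\psi(\su)\le\psi_\Ga(\su)$ by \cite[Lem. 5.2]{BLLO}. On the other hand, the existence of $\nu$ implies $\psi\ge\psi_\Ga$ \cite[Thm. 8.1]{Qu}. So $\psi\circ\oi$ is tangent to $\psi_\Ga$ at $\oi(\su)\in\inte\fa^+$, and \cite[Thm. 8.4]{Qu} provides a $(\Ga,\psi\circ\oi)$-conformal measure $\nu'$. By Theorem \ref{bllo}, the BMS measure of $(\nu,\nu')$ is conservative for $\{a_t\}$. This contradicts Theorem \ref{main}.

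The last assertion holds because the Burger-Roblin measure of $\nu$ is locally equivalent, in Hopf coordinates, to the product of $\nu$ and a smooth measure.\qed

\begin{thebibliography}{BLLO}
\bibitem[ADR]{ADR} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36 (2000).
\bibitem[BF]{BF} U. Bader and A. Furman, \emph{Boundaries, rigidity of representations, and Lyapunov exponents}, Proc. ICM Seoul, Vol. III (2014).
\bibitem[Be]{Be} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997).
\bibitem[BLLO]{BLLO} M. Burger, O. Landesberg, M. Lee and H. Oh, \emph{The Hopf-Tsuji-Sullivan dichotomy in higher rank and applications to Anosov subgroups}, J. Mod. Dyn. 19 (2023); arXiv:2105.13930.
\bibitem[CS]{CS} M. Chow and P. Sarkar, \emph{Local mixing of one-parameter diagonal flows on Anosov homogeneous spaces}, Int. Math. Res. Not. (2023).
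\bibitem[CF]{CF} K. L. Chung and W. H. J. Fuchs, \emph{On the distribution of values of sums of random variables}, Mem. Amer. Math. Soc. 6 (1951).
\bibitem[FL]{FL} M. Fr\k{a}czyk and M. Lee, \emph{Discrete subgroups with finite Bowen-Margulis-Sullivan measure in higher rank}, Geom. Topol. 29 (2025).
\bibitem[Gor]{Gor} M. Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR 188 (1969).
\bibitem[Gou]{Gou} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4 (2022).
\bibitem[GW]{GW} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).
\bibitem[KOP]{KOP} D. M. Kim, H. Oh and W. Pan, \emph{Higher-rank local mixing for cusped positive representations}, arXiv:2610.12254.
\bibitem[KOW]{KOW} D. M. Kim, H. Oh and Y. Wang, \emph{Ergodic dichotomy for subspace flows in higher rank}, arXiv:2310.19976.
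\bibitem[KZ]{KZ} D. M. Kim and A. Zimmer, \emph{Measurable boundary maps and Patterson-Sullivan measures for non-Borel Anosov groups on the Furstenberg boundary}, arXiv:2603.28694.
\bibitem[MT]{MT} J. Maher and G. Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. 742 (2018).
\bibitem[Os]{Os} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem[Qu]{Qu} J.-F. Quint, \emph{Mesures de Patterson-Sullivan en rang sup\'erieur}, Geom. Funct. Anal. 12 (2002).
\bibitem[Sa]{Sa} A. Sambarino, \emph{A report on an ergodic dichotomy}, arXiv:2202.02213.
\bibitem[ZZ]{ZZ} F. Zhu and A. Zimmer, \emph{Relatively Anosov representations via flows I: theory}, arXiv:2207.14737.
\end{thebibliography}
\end{document}
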